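\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\sect}[1]{\bigskip\noindent{\Large\bf #1}\par\nopagebreak\medskip}
\newcommand{\subs}[2]{\medskip\noindent{\large #1 \underline{#2}}\par\nopagebreak\medskip}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Einstein Locality with Two Settings:\\[2mm]
the Inverse Square Root Law} \\[1cm]
\underline{\bf Abstract}
\end{center}

We give a quantitative form, of optimal order, of the
Einstein-Podolsky-Rosen (EPR) theorem. In the EPR argument one observer
chooses between just two measurements. We ask what fraction of the
ensemble can still obey Einstein locality in such an experiment when the
entangled systems have dimension $d$. After an account of the earlier
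work we show that (i) this fraction is at least $1/(6\sqrt d)$, however
many measurements the other observer has, and (ii) an explicit experiment
with two measurements on each side brings it below $2/\sqrt d$ for every
$d=4^n$. Reducing the fraction to $\delta$ therefore costs
$2\log_2(1/\delta)+O(1)$ ebits. A variant of the experiment is a Hardy
paradox with success probability $(1-2/\sqrt d)^2$, and no two-setting
Hardy paradox can exceed $(\sqrt d-1)/(\sqrt d+1)$. It follows that the
least probability of losing the Hardy game of Man\v{c}inska and Vidick,
which they had placed between the orders $d^{-2}$ and $d^{-0.13}$, is of
order exactly $d^{-1/2}$. We end with some comments on what remains open.

\sect{1. The EPR Theorem and the Local Fraction}

V.~Singh's review ``Einstein and the Quantum'' closes with two of
Einstein's contributions to the foundations of the theory. One is the view
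that a wave function describes an ensemble. The other is the EPR theorem:
the wave function cannot be a complete description if separated objects
have independent real states. The latter assumption is called Einstein
locality. The argument offers one observer a choice between two
measurements, position and momentum.

Bell showed in 1964 that even a more complete description cannot make the
whole ensemble local. This leaves a quantitative question. How large a
part of the ensemble can be local, when the first observer has only two
measurements to choose from? We first make the question precise.

\subs{1.1.}{The local fraction}

Two observers, Alice and Bob, share a density operator $R$. Alice chooses a
setting $x\in\{0,1\}$, and Bob chooses a setting $y$ from a finite set.
Their outcomes $a$ and $b$, which range over finite sets, occur with
probability
\[
p(a,b|x,y)=\tr\,[R\,(A^x_a\otimes B^y_b)] .
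\]
We allow general measurements. Thus $A^x_a$ and $B^y_b$ are positive
operators with $\sum_aA^x_a=1$ and $\sum_bB^y_b=1$.

A {\it table} $t=(a_0,a_1;(b_y)_y)$ assigns an outcome to every setting of
each observer. Statistics are local, in Bell's formulation of Einstein
locality, exactly when they come from a mixture of tables. Following
Elitzur, Popescu and Rohrlich (1992), the {\it local fraction} $L$ is the
largest weight which a local part can have in $p$:
\begin{equation}
L=\max\Big\{\sum_t\mu(t)\ :\ \mu\ge0,\quad
\sum_{t:\,a_x=a,\ b_y=b}\mu(t)\le p(a,b|x,y)\ \ \mbox{for all }a,b,x,y\Big\}.
\label{L}
\end{equation}
Bell's theorem says that $L$ can be less than one.

\subs{1.2.}{Tests of locality}

By a {\it test} we mean a choice, for each $x$ and $y$, of a set of
``forbidden'' pairs $(a,b)$, such that every table contains at least one
forbidden pair $(a_x,b_y)$. The other pairs are called allowed. Let
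$e_{xy}$ be the quantum probability of a forbidden pair at the settings
$x,y$, and call
\[
\eps=\sum_{x,y}e_{xy}
\]
the {\it error} of the test. Summing the constraints in (\ref{L}) over all
forbidden pairs counts every table at least once. Hence
\begin{equation}
L\le\eps .
\label{Leps}
\end{equation}
In particular a local theory obeys the Bell inequality $\eps\ge1$.

A test with $y\in\{0,1\}$ and $e_{00}=e_{01}=e_{10}=0$ is a {\it Hardy
paradox}. A local theory which reproduces the three zeros can never give an
allowed pair at $x=y=1$. Quantum mechanics gives one with probability
$1-\eps$, the success probability of the paradox.

\sect{2. The Problem of Two Settings: From Hardy to \\ Man\v{c}inska and
Vidick}

With more settings the local fraction can be removed altogether. For the
singlet it tends to zero as the number of settings grows. In the magic
square experiment of Cabello and Aravind it is exactly zero, with three
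settings on each side and systems of dimension four. The case of two
settings is different.

\subs{2.1.}{Hardy:}

Lucien Hardy gave his paradox for two qubits in 1993, with success
probability $(5\sqrt5-11)/2\approx0.09$. Rabelo, Law and Scarani showed in
2012 that for two outcomes no larger system does better. In 2013 Chen and
collaborators introduced a version with many ordered outcomes, and found
numerically that its success probability can exceed $0.4$.

\subs{2.2.}{Gisin, M\'ethot and Scarani:}

These authors proved in 2006 that no test has $\eps=0$ if Alice has two
settings. Her two measurements prepare two ensembles for Bob with the same
density operator. Some state of the first ensemble must then overlap some
state of the second, and no measurement of Bob separates these two with
certainty. Their argument gives no numerical bound.

\subs{2.3.}{Zohren, Reska, Gill and Westra:}

In 2010 these authors proved that $\eps$ can nevertheless be arbitrarily
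small with two settings on each side, as the dimension and the number of
outcomes tend to infinity. What remained was to find the best rate.

\subs{2.4.}{Man\v{c}inska and Vidick:}

The closest earlier work is that of Laura Man\v{c}inska and Thomas Vidick
(2014). They performed Hardy's experiment on many pairs at once and obtained
a test which they called Hardy's game. It is recalled in Section 5.2. For
its least error with systems of dimension $d$ they proved
\[
{\rm const}\cdot d^{-2}\ \le\ \eps\ \le\ {\rm const}\cdot d^{-0.13}.
\]
We know of no published improvement of either exponent. We shall replace
both by $1/2$. The lower bound, derived in Section 3, holds for every test
and for $L$ itself. The experiment which matches it is given in Section 4.

\sect{3. A Part of the Ensemble is Always Local}

\subs{3.1.}{The overlap of the two ensembles}

In Sections 3.1--3.3 the Hilbert spaces may have infinite dimension. Let
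$\rho$ be Bob's reduced density operator and $\lambda$ its largest
eigenvalue, and put
\[
w=\sqrt{\tr\rho^2}\ \ge\ \lambda .
\]
Write $a$ for Alice's outcome at $x=0$ and $a'$ for her outcome at $x=1$.
The unnormalised states which she prepares for Bob are
\[
\sigma_a=\tr_A[R\,(A^0_a\otimes1)],\qquad
\tau_{a'}=\tr_A[R\,(A^1_{a'}\otimes1)],\qquad
\sum_a\sigma_a=\sum_{a'}\tau_{a'}=\rho .
\]
We give the pair $(a,a')$ the weight
\[
m(a,a')=\tr(\sigma_a\tau_{a'})=\|\sigma_a^{1/2}\tau_{a'}^{1/2}\|^2,
\]
where $\|\cdot\|$ is the Hilbert-Schmidt norm. The total weight of all pairs
is $w^2$.

Fix one setting of Bob. Let $X_0$ be any set of pairs $(a,b)$ and $X_1$ any
set of pairs $(a',b)$, and let $e_0$ and $e_1$ be their probabilities at
$x=0$ and $x=1$. We say that $(a,a')$ is {\it excluded} if, for every $b$,
either $(a,b)\in X_0$ or $(a',b)\in X_1$. This notion underlies the
arguments of Sections 2.2 and 2.4. We estimate the total weight of all the
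excluded pairs.

\medskip
\noindent\underline{Lemma}: The set $S$ of excluded pairs satisfies
\begin{align}
\sqrt{m(S)}&\le\sqrt{\lambda e_0}+\sqrt{\lambda e_1}+\sqrt{e_0e_1},
\label{lem1}\\
m(S)&\le3w\,(e_0+e_1).
\label{lem2}
\end{align}

\noindent{\it Proof.} We may take Bob's operators $B_b$ to be orthogonal
projectors. Indeed the isometry
$\phi\mapsto\sum_bB_b^{1/2}\phi\otimes|b\rangle$, followed by the projectors
$1\otimes|b\rangle\langle b|$, reproduces the probabilities and does not
change $m$, $w$ or $\lambda$. Define the projectors
\[
K_a=\sum_{b:\,(a,b)\in X_0}B_b,\qquad K'_{a'}=\sum_{b:\,(a',b)\in X_1}B_b ,
\]
so that $\sum_a\tr(\sigma_aK_a)=e_0$ and
$\sum_{a'}\tr(\tau_{a'}K'_{a'})=e_1$. For an excluded pair we have
$(1-K_a)(1-K'_{a'})=0$, and therefore
\begin{equation}
\sigma_a^{1/2}\tau_{a'}^{1/2}
=\sigma_a^{1/2}K_a\tau_{a'}^{1/2}
+\sigma_a^{1/2}K'_{a'}\tau_{a'}^{1/2}
-\sigma_a^{1/2}K_aK'_{a'}\tau_{a'}^{1/2}.
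\label{split}
\end{equation}
We sum the squared norm of each term on the right over all pairs, excluded
or not. For the first term,
\[
\sum_{a,a'}\|\sigma_a^{1/2}K_a\tau_{a'}^{1/2}\|^2
=\sum_a\tr(\sigma_a^{1/2}K_a\,\rho\,K_a\sigma_a^{1/2})\le\lambda e_0 .
\]
The second term gives at most $\lambda e_1$ in the same way. For the third,
\[
\sum_{a,a'}\|\sigma_a^{1/2}K_aK'_{a'}\tau_{a'}^{1/2}\|^2
\le\sum_a\|\sigma_a^{1/2}K_a\|^2\sum_{a'}\|K'_{a'}\tau_{a'}^{1/2}\|^2=e_0e_1 .
\]
The triangle inequality for the norm $(\sum_S\|\cdot\|^2)^{1/2}$, applied to
(\ref{split}), now gives (\ref{lem1}).

Next write $e_0+e_1=2ws^2$ with $s\ge0$. Since $\lambda\le w$, the right
side of (\ref{lem1}) is at most $ws(2+s)$. If $s^2\le1/6$, then $(2+s)^2<6$
and so $m(S)\le6w^2s^2$. If $s^2>1/6$, then $m(S)\le w^2<6w^2s^2$. In both
cases we have (\ref{lem2}). \hfill$\Box$

\subs{3.2.}{The error of a test}

Given a test, let $S_y$ be the set of pairs excluded at Bob's setting $y$,
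with the forbidden sets taken as $X_0$ and $X_1$. Every pair $(a,a')$ lies
in some $S_y$. Otherwise we could choose for each $y$ an outcome $b_y$
allowed with both $a$ and $a'$, and this would be a table with no forbidden
pair. Thus $w^2\le\sum_ym(S_y)$, and (\ref{lem2}) gives
\begin{equation}
\eps\ge w/3 .
\label{test}
\end{equation}
For a Hardy paradox (\ref{lem1}) gives $m(S_0)=0$ and
$m(S_1)\le\lambda\eps$. In that case
\begin{equation}
\eps\ge w^2/\lambda .
\label{hardy}
\end{equation}

\subs{3.3.}{The local fraction}

Equation (\ref{L}) is a feasible and bounded linear programme. By the
duality theorem there are functions $f_{xy}(a,b)\ge0$ such that
\[
L=\sum_{x,y}\langle f_{xy}\rangle,\qquad
\sum_{x,y}f_{xy}(a_x,b_y)\ge1\ \ \mbox{for every table},
\]
where $\langle f_{xy}\rangle=\sum_{a,b}f_{xy}(a,b)\,p(a,b|x,y)$. Put
\[
g_y(a,a')=\min_b\,[f_{0y}(a,b)+f_{1y}(a',b)] .
\]
The outcomes $b_y$ in a table can be chosen independently of each other, so
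$\sum_yg_y(a,a')\ge1$ for every pair $(a,a')$.

Fix $y$ and $r>0$, and let $X_x$ be the set on which $f_{xy}>r/2$. Every
pair with $g_y(a,a')>r$ is then excluded. We apply (\ref{lem2}) and
integrate over $r$:
\begin{align*}
\sum_{a,a'}m(a,a')\,g_y(a,a')=\int_0^\infty m(\{g_y>r\})\,dr
&\le3w\sum_x\int_0^\infty p(f_{xy}>r/2\,|\,x,y)\,dr\\
&=6w\sum_x\langle f_{xy}\rangle .
\end{align*}
On summing over $y$ we find $w^2\le6wL$, that is,
\begin{equation}
L\ge\frac16\sqrt{\tr\rho^2}.
\label{floor}
\end{equation}
Neither the number of Bob's settings nor the number of outcomes appears
here. In particular (\ref{floor}) applies to the original EPR choice between
position and momentum, each read in finitely many intervals, for any
normalisable wave function.

\subs{3.4.}{Dimension and entanglement}

Let $R$ be a pure state of Schmidt rank at most $d$, where $d\ge2$. Then
$\rho$ has at most $d$ nonzero eigenvalues, so $w^2\ge1/d$. More precisely
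$w^2\ge\lambda^2+(1-\lambda)^2/(d-1)$, whence
\[
\frac{w^2}{\lambda}\ge\frac{d\lambda+\lambda^{-1}-2}{d-1}
\ge\frac{2\sqrt d-2}{d-1}=\frac2{\sqrt d+1}.
\]
Concavity of the logarithm also gives $w^2\ge2^{-E}$, where
$E=-\tr\rho\log_2\rho$ is the entanglement in ebits.

A mixed state of finite dimensional systems has Schmidt number at most $d$
if it is a mixture of such pure states. This is so whenever one of the two
systems has dimension at most $d$. For a mixed state $E$ denotes the
entanglement of formation, the least average entanglement of a decomposition
into pure states. The bounds pass to mixtures, because $L$ is concave in $R$
by (\ref{L}), $\eps$ is linear in $R$, and $2^{-E/2}$ is convex in $E$. The
three zeros of a Hardy paradox hold in each component if they hold in the
mixture. From (\ref{test})--(\ref{floor}) we thus obtain the following.

\medskip
\noindent\underline{Theorem 1}: Let Alice have two settings and Bob any
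finite number. Let the state have Schmidt number at most $d$ $(d\ge2)$ and
entanglement of formation $E$. Then
\[
L\ge\frac{2^{-E/2}}6\ge\frac1{6\sqrt d}.
\]
Every test has $\eps\ge1/(3\sqrt d)$, and every Hardy paradox has success
probability at most $(\sqrt d-1)/(\sqrt d+1)$.

\sect{4. An Experiment which Reaches this Order}

\subs{4.1.}{The finite field}

Let $\F$ be the field with $q=2^n$ elements, $n\ge1$. In it $s+s=0$, and
squaring is an additive bijection. The field trace
\[
T(s)=s+s^2+s^4+\cdots+s^{2^{n-1}}
\]
is additive, takes the values 0 and 1 equally often, and satisfies
$T(s^2)=T(s)$. Put $\chi(s)=(-1)^{T(s)}$ and $H_x=\{s\in\F:T(s)=x\}$.
Squaring permutes each $H_x$. We shall use the standard sums
\begin{equation}
\sum_{s\in\F}\chi(ks)=q\,\delta_{k,0},\qquad
\sum_{s\in H_x}\chi(ks)=\frac q2\,\big[\delta_{k,0}+(-1)^x\delta_{k,1}\big].
\label{sums}
\end{equation}
The second follows from the first, since $[1+(-1)^x\chi(s)]/2$ is the
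indicator function of $H_x$.

\subs{4.2.}{The test}

Both observers have two settings, $x,y\in\{0,1\}$. Alice's outcome is a
triple $(u,z,\alpha)$ with $u,z\in H_x$ and $\alpha\in\F$. Bob's outcome is
a pair $(v,\beta)\in\F^2$. The two outcomes are allowed when
\begin{equation}
\Delta\equiv\alpha+\beta+uv^2+zv+yz^2
\label{Delta}
\end{equation}
is zero, and forbidden otherwise.

To see that this is a test, take any table, with entries
$(u_x,z_x,\alpha_x)$ and $(v_y,\beta_y)$. Put $U=u_0+u_1$, $Z=z_0+z_1$ and
$V=v_0+v_1$. Then $T(U)=T(Z)=1$, and in particular $Z\ne0$. When we add the
four values of $\Delta$, each $\alpha_x$ and each $\beta_y$ occurs twice and
cancels. What remains is
\[
UV^2+ZV+Z^2 .
\]
If $V=0$ this is $Z^2\ne0$. If $V\ne0$ it is $V^2(U+r+r^2)$ with $r=Z/V$,
and the bracket is nonzero because its trace is 1. So at least one of the
four values of $\Delta$ is nonzero, as required.

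For $q=2$ we have $u=z=x$, and $\Delta=0$ reads $\alpha+\beta=xy$. The first
member of our family is thus the test of Clauser, Horne, Shimony and Holt.

\subs{4.3.}{Two families of parabolas}

With each pair $(u,z)$ we associate the parabola
\[
\xi=\xi_{uz}(\eta)\equiv u\eta+z^2\eta^2
\]
in the plane $\F^2$ with coordinates $(\eta,\xi)$. Let $N(\eta,\xi)$ be the
number of pairs $(u,z)\in H_x\times H_x$ whose parabola passes through
$(\eta,\xi)$. By the first sum in (\ref{sums}),
\[
N(\eta,\xi)=\frac1q\sum_{k\in\F}\chi(k\xi)
\sum_{u\in H_x}\chi(k\eta u)\sum_{z\in H_x}\chi(k\eta^2z^2).
\]
Let $\eta\ne0$. The term $k=0$ contributes $q/4$. By the second sum in
(\ref{sums}), a term with $k\ne0$ survives only if $k\eta=k\eta^2=1$, that
is, $k=\eta=1$. In that term the two signs $(-1)^x$ cancel. For $\eta=0$
every parabola has $\xi=0$. Therefore
\begin{equation}
N(\eta,\xi)=
\begin{cases}
(q^2/4)\,\delta_{\xi,0} & \eta=0,\\
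(q/4)\,[1+\chi(\xi)] & \eta=1,\\
q/4 & \mbox{otherwise},
\end{cases}
\qquad\quad \sum_\xi N(\eta,\xi)=\frac{q^2}4 .
\label{N}
\end{equation}
The essential point is that $N$ does not depend on $x$. The two families
cover the plane in exactly the same way, and so one entangled state can
serve for both of Alice's settings.

\subs{4.4.}{The state and the measurements}

Bob's space has the orthonormal basis $|\eta,\xi\rangle$, with
$(\eta,\xi)\in\F^2$. Alice's space is spanned by those $|\eta,\xi\rangle$
for which $N(\eta,\xi)>0$. Both have dimension at most $q^2$. We keep five
real parameters, $\kappa>0$, $\phi_0$, $\phi_1$, $\theta_0$ and $\theta_1$,
all attached to the line $\eta=0$.

Let $c_0=\kappa$, $c_\eta=1$ for $\eta\ne0$, and $C=q-1+\kappa^2$. The state
is
\[
|\psi\rangle=\frac2{q\sqrt C}\sum_{\eta,\xi}c_\eta\sqrt{N(\eta,\xi)}\;
|\eta,\xi\rangle\otimes|\eta,\xi\rangle .
\]
It is normalised by (\ref{N}).

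At setting $x$ Alice uses the operators
$|u,z,\alpha\rangle\langle u,z,\alpha|$, where
\[
|u,z,\alpha\rangle=\frac1{\sqrt q}\sum_\eta
\frac{\chi(\alpha\eta)\,e^{-i\phi_x\delta_{\eta,0}}}
{\sqrt{N(\eta,\xi_{uz}(\eta))}}\;|\eta,\xi_{uz}(\eta)\rangle ,
\qquad u,z\in H_x .
\]
These operators add up to the identity. The sum over $\alpha$ removes the
terms which are not diagonal in $\eta$. In the sum over $u$ and $z$ each
projector $|\eta,\xi\rangle\langle\eta,\xi|$ then occurs $N(\eta,\xi)$ times
with coefficient $1/N(\eta,\xi)$.

At setting $y$ Bob measures in the basis
\[
|v,\beta\rangle=\frac1q\sum_{\eta,\xi}\chi(\beta\eta+v^2\xi)\,
G_y(\eta,\xi)\,|\eta,\xi\rangle,\qquad
G_y(\eta,\xi)=
\begin{cases}
\chi(y\xi/\eta) & \eta\ne0,\\
e^{-i\theta_y} & \eta=0.
\end{cases}
\]
This is the Fourier basis of $\F^2$ multiplied by a diagonal unitary, and so
it is orthonormal.

\subs{4.5.}{The probabilities}

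In the amplitude for the outcomes $(u,z,\alpha)$ and $(v,\beta)$ only the
points of Alice's parabola contribute, and the factors $\sqrt N$ cancel. At
a point of the parabola with $\eta\ne0$, the relations $T(s^2)=T(s)$ and
$T(u)=x$ give
\[
\chi(v^2\xi)=\chi(uv^2\eta+zv\eta),\qquad
\chi(y\xi/\eta)=(-1)^{xy}\,\chi(yz^2\eta).
\]
The total phase of this point is therefore $(-1)^{xy}\chi(\eta\Delta)$, with
$\Delta$ as in (\ref{Delta}). Since
$\sum_{\eta\ne0}\chi(\eta\Delta)=q\,\delta_{\Delta,0}-1$, we obtain
\[
\big(\langle u,z,\alpha|\otimes\langle v,\beta|\big)|\psi\rangle
=\frac2{q^{5/2}\sqrt C}
\Big[\kappa\,e^{i(\phi_x+\theta_y)}+(-1)^{xy}\,(q\,\delta_{\Delta,0}-1)\Big].
\]
Each value of $\Delta$ arises from $q^4/4$ pairs of outcomes, because
$u,z,v,\beta$ are free and $\alpha$ is then fixed. Adding the $q-1$ nonzero
values gives the probability of a forbidden pair,
\begin{equation}
e_{xy}=\frac{q-1}{q\,(q-1+\kappa^2)}\,
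\big|\kappa\,e^{i(\phi_x+\theta_y)}-(-1)^{xy}\big|^2 .
\label{exy}
\end{equation}
We make two choices of the parameters.
\begin{enumerate}
\item[(i)] Take $\kappa=1$ and all phases zero. Then
$e_{00}=e_{01}=e_{10}=0$, and
\[
e_{11}=\frac{4(q-1)}{q^2}=1-\Big(1-\frac2q\Big)^2 .
\]
\item[(ii)] Take $\kappa=1/\sqrt2$, $\phi_x=\pi x/2$ and
$\theta_y=\pi y/2-\pi/4$. Then $\kappa e^{i(\phi_x+\theta_y)}$ equals
$(-1)^{xy}(1\pm i)/2$, and the squared modulus in (\ref{exy}) is $1/2$ for
all four pairs of settings.
\end{enumerate}
As a check, $q=2$ and $\kappa=1$ with the phases of (ii) give
$e_{xy}=(2-\sqrt2)/4$, which is Tsirelson's optimal value. Using
(\ref{Leps}) we have proved the following.

\medskip
\noindent\underline{Theorem 2}: Let $q=2^n$, $n\ge1$. With two settings on
each side and systems of dimension at most $q^2$, there is a Hardy paradox
with success probability $(1-2/q)^2$, and there is an experiment with
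\[
L\le\eps=\frac{4(q-1)}{q(2q-1)}<\frac2q .
\]

\sect{5. The Inverse Square Root Law}

\subs{5.1.}{A quantitative EPR theorem}

Consider all states of Schmidt number at most $d$. Let $L_d$ be the infimum
of the local fraction when Alice has two settings and Bob has any number.
Let $\eps_d$ be the infimum of the error over tests with two settings on
each side, and $h_d$ the infimum of the error over Hardy paradoxes.

For $d\ge4$ we use Theorem 2 with the largest power of two $q\le\sqrt d$, so
that $q>\sqrt d/2$. For a prescribed $\delta\in(0,1)$ we use instead the
power of two with $2/\delta\le q<4/\delta$, and note that $E\le2\log_2q$.
Together with Theorem 1 this gives our main result.

\medskip
\noindent\underline{Theorem 3}: For every $d\ge4$,
\[
\frac1{6\sqrt d}\le L_d\le\eps_d\le\frac4{\sqrt d},\qquad\quad
\frac2{\sqrt d+1}\le h_d\le\frac8{\sqrt d}.
\]
Both upper bounds can be halved when $d$ is a power of 4. To bring the local
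fraction down to $\delta\in(0,1)$ with two settings for Alice,
\[
2\log_2\frac1\delta-2\log_26\ \ \mbox{ebits are necessary, and}\quad
2\log_2\frac1\delta+4\ \ \mbox{ebits are sufficient.}
\]

Thus a two-setting experiment always leaves room for a local part of the
ensemble, and asymptotically each halving of that part costs two ebits.
Giving Bob more than two settings changes the least local fraction by at
most a constant factor.

As an example, take a Hardy paradox with success probability $0.99$.
Repeating Hardy's own experiment requires 49 pairs of qubits. Theorem 2,
with $q=512$, requires 18 qubits on each side. Theorem 1 demands
$\sqrt d\ge199$, so that no method can work with fewer than 16.

\subs{5.2.}{Hardy's game}

In the game of Man\v{c}inska and Vidick the four pairs of settings are
equally likely. We write 1 for their unprimed setting and 0 for the primed
one. The players answer with finite strings of bits. They win if the strings
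have equal length and the following holds:
\begin{enumerate}
\item[(a)] for $x=y=1$, some position carries the bits $0,0$;
\item[(b)] for $x\ne y$, no position carries the bits $0,0$;
\item[(c)] for $x=y=0$, no position carries the bits $1,1$.
\end{enumerate}
No table satisfies all these conditions. So the losing pairs form a test,
and the probability of losing is $\eps/4$. Its outcome sets are countable.
Sections 3.1 and 3.2 hold unchanged for countable sets, and hence
$\eps\ge1/(3\sqrt d)$.

Conversely, any test with two settings on each side and finitely many
outcomes gives a strategy for this game. Label the positions of the strings
by the pairs $(a^*,b^*)$ which the test allows at $x=y=1$. The players make
the measurements of the test, obtain $a$ and $b$, and fill the position
$(a^*,b^*)$ as follows.
\begin{itemize}
\item At $x=1$ Alice writes 0 exactly when $a=a^*$. At $x=0$ she writes 1
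exactly when $(a,b^*)$ is allowed at the settings $(0,1)$.
\item At $y=1$ Bob writes 0 exactly when $b=b^*$. At $y=0$ he writes 1
exactly when $(a^*,b)$ is allowed at the settings $(1,0)$.
\end{itemize}
Suppose that the observed pair $(a,b)$ is allowed. For $x=y=1$ the position
$(a,b)$ satisfies (a). For $x=1$, $y=0$, a zero of Alice means $a=a^*$, so
that $(a^*,b)$ is allowed and Bob writes 1. The case $x=0$, $y=1$ is
symmetric, and so (b) holds. For $x=y=0$, two ones at $(a^*,b^*)$ would make
$(a,a^*;b,b^*)$ a table with no forbidden pair, which is impossible. So (c)
holds. The players therefore lose only when the test gives a forbidden pair.
Applying this to the test of Section 4 we obtain the following.

\medskip
\noindent\underline{Corollary}: For $d\ge4$, the least probability (as an
infimum) of losing Hardy's game with systems of dimension $d$ lies between
$1/(12\sqrt d)$ and $1/\sqrt d$.

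\medskip
The dimension needed to win with probability $1-\delta$ is thus of order
exactly $\delta^{-2}$. The earlier bounds were of order $\delta^{-1/2}$ from
below and about $\delta^{-7.3}$ from above.

\subs{5.3.}{Envoi}

We have determined the exponent but not the best constants. For Hardy
paradoxes with $d=4^n$ our two bounds differ asymptotically by a factor of
two.

Alice's measurements in Section 4 are in general not projective. A local
ancilla makes them projective without changing the Schmidt rank or the
entanglement, so Theorem 3 holds also for projective measurements. We do not
know whether the same rate can be reached if the ancilla is counted in the
dimension. Our experiment has $q^3/4$ outcomes for Alice and $q^2$ for Bob,
and we have not found the best dependence on the number of outcomes.

\sect{6. Bibliographical Notes}

\begin{enumerate}
\item The starting point is Sections 6.2--6.4 of \\
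Singh, V., {\it Einstein and the Quantum}, TIFR/TH/05-39 (2005). \\
For the original arguments see \\
Einstein, A., Podolsky, B. and Rosen, N., Phys. Rev. \underline{47}, 777
(1935); \\
Bell, J.S., Physics \underline{1}, 195 (1964); \\
Clauser, J.F., Horne, M.A., Shimony, A. and Holt, R.A., Phys. Rev. Lett.
\underline{23}, 880 (1969); \\
Tsirelson (Cirel'son), B.S., Lett. Math. Phys. \underline{4}, 93 (1980). \\
The reduction of local models to tables is in \\
Fine, A., Phys. Rev. Lett. \underline{48}, 291 (1982).

\item The local fraction was introduced by \\
Elitzur, A.C., Popescu, S. and Rohrlich, D., Phys. Lett. A \underline{162},
25 (1992). \\
For its value when more settings are available see \\
Barrett, J., Kent, A. and Pironio, S., Phys. Rev. Lett. \underline{97},
170409 (2006); \\
Portmann, S., Branciard, C. and Gisin, N., arXiv:1204.2982; \\
Renner, M.J., Lobo, E.P., Konderak, A., Augusiak, R. and Ac\'{\i}n, A.,
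arXiv:2604.26605. \\
The magic square experiment goes back to \\
Cabello, A., Phys. Rev. Lett. \underline{87}, 010403 (2001); \\
Aravind, P.K., Found. Phys. Lett. \underline{15}, 397 (2002). \\
Our tests are ``logical Bell inequalities'' in the sense of \\
Abramsky, S. and Hardy, L., Phys. Rev. A \underline{85}, 062114 (2012). \\
For the linear programme (\ref{L}) and its dual see \\
Abramsky, S., Barbosa, R.S. and Mansfield, S., Phys. Rev. Lett.
\underline{119}, 050504 (2017).

\item The works discussed in Section 2 are \\
Hardy, L., Phys. Rev. Lett. \underline{71}, 1665 (1993); \\
Rabelo, R., Law, Y.Z. and Scarani, V., arXiv:1205.3280; \\
Chen, J.-L., Cabello, A., Xu, Z.-P., Su, H.-Y., Wu, C. and Kwek, L.C., Phys.
Rev. A \underline{88}, 062116 (2013); \\
Gisin, N., M\'ethot, A.A. and Scarani, V., arXiv:quant-ph/0610175; \\
Zohren, S., Reska, P., Gill, R.D. and Westra, W., arXiv:1003.0616; \\
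Man\v{c}inska, L. and Vidick, T., {\it Unbounded entanglement in nonlocal
games}, Quantum Inf. Comput. \underline{15} (2015), arXiv:1402.4145. \\
The observation that every pair $(a,a')$ is excluded at some setting of Bob,
which opens Section 3.2, is taken from Gisin, M\'ethot and Scarani and from
Man\v{c}inska and Vidick.

\item A different extension of the Clauser-Horne-Shimony-Holt test to finite
fields, with $q$ settings on each side, is due to \\
Buhrman, H. and Massar, S., Phys. Rev. A \underline{72}, 052103 (2005). \\
The function $T(\xi/\eta)$ in Bob's second basis is a partial spread bent
function of \\
Dillon, J.F., {\it Elementary Hadamard Difference Sets}, Ph.D. thesis,
University of Maryland (1974). \\
A table with no forbidden pair is a cycle of length four through the four
sets of outcomes. The use of parabolas over finite fields to control such
cycles is familiar in extremal graph theory; see for example \\
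Timmons, C. and Verstra\"ete, J., {\it A counterexample to sparse removal},
European J. Combin. \underline{44}, 77 (2015). \\
For the facts recalled in Section 4.1 see \\
Lidl, R. and Niederreiter, H., {\it Finite Fields}, Cambridge University
Press, 1997.
\end{enumerate}

\end{document}
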